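# A short deterministic construction of optimal semi-separated pair decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abam and Har-Peled showed that any $n$ points in $\mathbb R^d$ have a semi-separated pair decomposition with $O(\varepsilon^{-d}n)$ pairs in which every point lies in $O(\varepsilon^{-d}\log n)$ pairs. Their algorithm is randomized and takes $O(\varepsilon^{-d}n\log n)$ expected time. We prove the same bounds, deterministically and from scratch, in three short lemmas. We also recover their extension to doubling metrics and remove a logarithmic factor from its running time.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points in a metric space, write $|pq|$ for distance, and let $0<\varepsilon\le1$. Following [AH], a *semi-separated pair decomposition*, or $(1/\varepsilon)$-SSPD, is a family of pairs $\{X,Y\}$ of disjoint subsets of $P$ such that

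1. any two points of $P$ lie on opposite sides of some pair, and
2. every pair satisfies $\min(\operatorname{diam}X,\operatorname{diam}Y)\le\varepsilon\operatorname{dist}(X,Y)$.

As in [AH], two points may be covered by more than one pair. The *load* of a point is the number of pairs containing it. The *weight* $\sum(|X|+|Y|)$ is the sum of the loads.

### Previous results

Varadarajan [V] introduced SSPDs and obtained weight $O(n\log^4n)$ in the plane for fixed $\varepsilon$. Abam et al. [ABFG, ABFGS] obtained $O(\varepsilon^{-d}n)$ pairs and weight $O(\varepsilon^{-d}n\log n)$ in $\mathbb R^d$, but a point can have linear load. Weight $\Omega(n\log n)$ is necessary; see [BS]. Buchin et al. [B+] recently improved the dependence of the number of pairs on $\varepsilon$ and $d$, but their weight can be quadratic.

The main theorem of Abam and Har-Peled [AH, Theorem 4.10] gives $O(\varepsilon^{-d}n)$ pairs, load $O(\varepsilon^{-d}\log n)$ with high probability, and expected weight and time $O(\varepsilon^{-d}n\log n)$. In doubling dimension $D$ they replace $\varepsilon^{-d}$ by $\varepsilon^{-O(D)}$, and need $O(\varepsilon^{-O(D)}n\log^2n)$ time to make the number of pairs linear [AH, Theorem 4.11]. They also give an easier construction, which loses a factor $\log n$ in load and weight. I know of no other proof of their main theorem.

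### What is new

**Theorem 1.** *Fix $d$. For $n$ points in $\mathbb R^d$, one can compute deterministically, in $O(\varepsilon^{-d}n\log n)$ time, a $(1/\varepsilon)$-SSPD with $O(\varepsilon^{-d}n)$ pairs in which every point has load $O(\varepsilon^{-d}\log n)$. In particular, its weight is $O(\varepsilon^{-d}n\log n)$.*

**Theorem 2.** *For an $n$-point metric of doubling dimension $D$, the same bounds hold with $2^{O(D)}\varepsilon^{-D}$ in place of $\varepsilon^{-d}$. Here the algorithm is randomized: the time bound holds in expectation, and the other bounds always hold.*

The proof in [AH] splits $P$ recursively by random spheres. Its difficulty lies in the very close pairs of points that a sphere separates. These are covered by a pruned well-separated pair decomposition on a lazily built quadtree, whose load is controlled by a tail bound. This can produce too many pairs, so they are then merged, using a second well-separated pair decomposition and a pair-location data structure.

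We ignore these close pairs. Instead we run a constant number of recursive splittings, chosen so that no two points are ignored by all of them. None of the machinery above is then needed. The only algorithms used as subroutines for Theorem 1 are selection and, in the appendix, sorting.

The ingredients are classical. The shifted grids are Chan's [C], and cutting off a cell with a constant fraction of the points is the centroid step of [AMNSW, C]. Breaking one side of a pair into small pieces also appears in [AH]. The new observation is that the resulting cuts, once trimmed, already form an optimal SSPD.

Sections 2 and 3 prove Theorem 1, and Section 4 proves Theorem 2. For Theorem 1 we use a real RAM with the floor function, which [AH] also use, and with rounding to a power of two. The appendix removes the latter operation.

## 2. From cuts to pairs

Fix a constant $C$. A *cut* of a set $Q\subseteq P$ is a partition of $Q$ into nonempty sets $A$ and $B$, together with a *scale* $\delta>0$ such that $\operatorname{diam}A\le C\delta$. The cut *serves* two points $p,q$ if it separates them and $|pq|\ge\delta$.

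A *balanced splitting* cuts $P$ and then recursively cuts both parts, down to single points, with each side of each cut receiving at least a fixed fraction of the points. It has $n-1$ cuts. Every point takes part in $O(\log n)$ of them, and any two points are separated by exactly one.

Let $M$ be such that, for every $\delta$, a subset of $P$ with diameter at most $C\delta$ and all distances greater than $\varepsilon\delta/4$ has at most $M$ points. In $\mathbb R^d$, comparing volumes gives $M=(1+8C/\varepsilon)^d=O(\varepsilon^{-d})$.

**Lemma 1.** *Suppose we have $K$ balanced splittings, and any two points are served by a cut of one of them. Then in $O(KMn\log n)$ time we can compute a $(1/\varepsilon)$-SSPD with at most $KMn$ pairs and all loads $O(KM\log n)$.*

*Proof.* For each cut $(A,B,\delta)$, repeat the following until $A$ is empty. Pick $x\in A$ and put
$$X=\{p\in A:|xp|\le\varepsilon\delta/4\},\qquad Y=\{q\in B:|xq|\ge3\delta/4\}.$$
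Output $\{X,Y\}$ if $Y\neq\emptyset$, and remove $X$ from $A$.

Each pair is semi-separated, since $\operatorname{diam}X\le\varepsilon\delta/2$ and $\operatorname{dist}(X,Y)\ge\delta/2$. Suppose the cut serves $p\in A$ and $q\in B$. In the iteration that removes $p$ we have $|xq|\ge|pq|-|xp|\ge3\delta/4$, so $q\in Y$. Thus any two points are covered.

The chosen points $x$ are more than $\varepsilon\delta/4$ apart. So a cut needs at most $M$ iterations, each taking $O(|A|+|B|)$ time and producing at most one pair. There are fewer than $Kn$ cuts, and each point takes part in $O(K\log n)$ of them. ∎

## 3. Euclidean space

Scale and translate $P$ into $[0,1]^d$. Let $K$ be the smallest odd integer greater than $d$. For $t\in\{0,\dots,K-1\}$, a *$t$-cell of side $\ell$* is a half-open cube
$$\left(\tfrac tK,\dots,\tfrac tK\right)+\ell\,\bigl(z+[0,1)^d\bigr),\qquad z\in\mathbb Z^d,\quad \ell\in\{1,\tfrac12,\tfrac14,\dots\}.$$

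**Lemma 2.** *Given $t$ and a set $Q\subseteq P$ of $m\ge2$ points, we can find in $O(m)$ time a $t$-cell that contains at least $m/(2\cdot3^d)$ points of $Q$ and misses at least $m/(4d)$.*

*Proof.* Let $k=\lceil m/(4d)\rceil$. For each axis $j$, use linear-time selection to find the $k$-th smallest and $k$-th largest $j$-th coordinates in $Q$, and call them $a_j$ and $b_j$. The box $R=\prod_j[a_j,b_j]$ misses at most $2d(k-1)<m/2$ points. In particular it contains at least two points, so its longest side has length $L\in(0,1]$.

Let $\ell$ be the power of two with $\ell\le L<2\ell$. The box $R$ meets at most $3^d$ of the $t$-cells of side $\ell$. Take the one containing the most points of $Q$. It contains at least $m/(2\cdot3^d)$ points.

Let $j$ be an axis with $b_j-a_j=L$. The cell is half-open and $\ell\le L$, so it misses either all points with $j$-th coordinate at most $a_j$ or all points with $j$-th coordinate at least $b_j$. Each of these groups has at least $k$ points. ∎

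Define *splitting $t$* by applying Lemma 2 recursively. At each cut, $A$ consists of the points inside the cell, $B$ consists of the rest, and the scale is $\delta=\ell/K$. Then $\operatorname{diam}A\le C\delta$ with $C=K\sqrt d$. Each of the $K$ splittings is balanced and takes $O(n\log n)$ time.

**Lemma 3.** *Any two points $p,q\in P$ are served by a cut of one of these splittings.*

*Proof.* In splitting $t$, the points are separated by a $t$-cell, say of side $\ell_t$. So for some axis $j$, the closed interval between $p_j$ and $q_j$ contains a number $h_t\in t/K+\ell_t\mathbb Z$.

Since $K>d$, two splittings $t\ne u$ use the same axis. Say $\ell_t\le\ell_u$, so that $\ell_u$ is a multiple of $\ell_t$. Then, for some integer $z$,
$$h_t-h_u=\frac{t-u}{K}+z\ell_t=\frac{\ell_t}{K}\left(\frac{t-u}{\ell_t}+zK\right).$$
Here $1/\ell_t$ is an integer coprime to $K$, and $0<|t-u|<K$. So the bracket is an integer not divisible by $K$, and in particular it is nonzero. Hence $|pq|\ge|h_t-h_u|\ge\ell_t/K$, which is the scale of the cut in splitting $t$. ∎

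Lemma 1, with $K\le d+2$ and $M=O(\varepsilon^{-d})$, now proves **Theorem 1**. ∎

## 4. Doubling metrics

Suppose every ball is covered by $2^D$ balls of half the radius. Iterating this gives the *packing bound*: for $r\le R$, a set of diameter at most $R$ with all distances greater than $r$ has at most $(4R/r)^D$ points. We will take $C=88$, so $M=2^{O(D)}\varepsilon^{-D}$. By Lemma 1, it suffices to build $2^{O(D)}$ balanced splittings that serve all pairs, in $2^{O(D)}n\log n$ expected time.

Like [AH], we use the net-trees of Har-Peled and Mendel, in their model of computation. By [HM, Definition 2.1, Proposition 2.2, Theorem 3.1 and Lemma 5.1], the following can be computed in $2^{O(D)}n\log n$ expected time.

* **Nets.** Subsets $N_i\subseteq P$ for $i\in\mathbb Z$, with $N_{i+1}\subseteq N_i$. Every point of $P$ is within $11^i$ of $N_i$, and the points of $N_i$ are more than $11^{i-3}$ apart. The nets are stored as the *heights* $h(x)=\sup\{i:x\in N_i\}$. (Our $N_i$ is their $\mathcal N_C(i-1)$.)
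* **Well-separated pairs.** A family of $2^{O(D)}n$ pairs $\{U,V\}$ with $\max(\operatorname{diam}U,\operatorname{diam}V)\le11^{-5}\operatorname{dist}(U,V)$, such that any two points lie on opposite sides of some pair. The sides are given as subtrees of one tree with $O(n)$ nodes.

The second family can have quadratic weight, and we use it only for the running time. We replace the shifted grids by one tree per colour class of the nets, in the manner of the tree and ultrametric covers of [BFN, FL].

**Colours.** Call distinct $x,y\in N_i$ *$i$-neighbours* if $|xy|\le11^{i+2}$. Colour $P$ greedily, in order of decreasing height, so that points which are $i$-neighbours for some $i$ get different colours. The previously coloured neighbours of $y$ lie in $N_{h(y)}$ within distance $11^{h(y)+2}$ of $y$. By the packing bound, $K=2^{O(D)}$ colours suffice.

**Trees.** Fix a colour $c$. Initially every point holds a tree consisting of itself. We run a round for each integer $i$, in increasing order. In round $i$, each $y\in N_{i-1}$ that holds a tree hands it to

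* the point of $N_i$ of colour $c$ within distance $3\cdot11^i$ of $y$, if there is one;
* a nearest point of $N_i$, otherwise.

The point in the first case is unique, since two such points would be $i$-neighbours. Each recipient joins the trees it receives into one binary tree, giving any new internal nodes the label $i$. Nothing changes when $i$ is sufficiently small or large. The result is one binary tree $T_c$ with leaf set $P$, whose labels never decrease towards the root. These trees have two properties.

**(a)** *The leaves below a node labelled $i$ have diameter at most $8\cdot11^i$.*

Indeed, after round $i$ every point is within $4\cdot11^i$ of the holder of its tree. This follows by induction from $4\cdot11^{i-1}+3\cdot11^i\le4\cdot11^i$.

**(b)** *If $11^{i-1}\le|pq|<11^i$, then in some $T_c$ the lowest common ancestor of $p$ and $q$ has label at most $i$.*

Take $x\in N_i$ within $11^i$ of $p$, and let $c$ be its colour. Before round $i$, the holders of $p$ and $q$ are within $4\cdot11^{i-1}+2\cdot11^i\le3\cdot11^i$ of $x$. So both hand their trees to $x$.

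**Splittings.** Start with $T_c$. In the current tree, with $m\ge2$ leaves, walk down from the root into the larger child until reaching a node $v$ with at most $2m/3$ leaves. It has more than $m/3$ leaves. Let $A$ be these leaves and $B$ the rest. Put $\delta=11^{j-1}$, where $j$ is the label of the parent of $v$. Recurse on the subtree at $v$, and on the remaining tree with the parent of $v$ suppressed. This takes $O(n\log n)$ time in total.

The recursion only shrinks leaf sets, and it preserves lowest common ancestors within each part. So (a) gives $\operatorname{diam}A\le88\delta$. If the cut separates $p$ from $q$, their lowest common ancestor is at or above the parent of $v$. For the index $i$ and colour $c$ in (b), this gives $j\le i$ and hence $\delta\le|pq|$. So any two points are served.

**Time to build the trees.** Let $x,y$ be $i$-neighbours. The sides of a well-separated pair covering them have diameter at most $11^{i-3}$. So $x$ and $y$ are the only points of $N_i$ in their sides, and are therefore the highest points there. After computing the highest point of each subtree bottom-up, we can thus find all neighbours by testing one candidate per well-separated pair.

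Since $11^{i-3}<|xy|\le11^{i+2}$, each candidate qualifies for at most five values of $i$. Sort the resulting $2^{O(D)}n$ triples $(x,y,i)$ by $i$. In round $i$, a point hands its tree to itself or to an $(i-1)$-neighbour, so only points that have an $(i-1)$-neighbour need processing. Given the sorted triples and heights, the colouring and each tree therefore take $2^{O(D)}n$ time. The total expected time is $2^{O(D)}n\log n$, which proves **Theorem 2**. ∎

## Appendix: the floor function suffices

Lemmas 2 and 3 work with any decreasing list of side lengths that starts at $1$, has consecutive ratios that are integers coprime to $K$, and meets $(L/2,L]$ for every $L$ that occurs. We build such a list in advance.

Sort all $dn$ coordinates together, and consider the positive gaps between consecutive values. Every $L$ satisfies $g\le L<dng$, where $g$ is the largest gap it spans. Start with $\ell=1$ and process the gaps $g$ in decreasing order, recording every value that $\ell$ takes:

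1. If $\ell\ge dng$, divide $\ell$ by the largest integer congruent to $1$ modulo $K$ that keeps $\ell\ge dng$.
2. Halve $\ell$ until $\ell\le g$.

After step 1 we have $\ell<(K+1)dng$, so each gap adds $O(\log n)$ entries. Step 1 skips only numbers that are at least $dng$ and smaller than all earlier gaps, and no $L$ is of this kind. So the list meets every $(L/2,L]$. It is built in $O(n\log n)$ time, and each of the $O(n)$ cuts finds its side length by binary search.
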